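# Three-Loop Critical Dynamics of the O(n) Model Near Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the dynamical exponent $z$ of the relaxational $O(n)$ model to order $\epsilon^3$ in $d=2+\epsilon$, in closed form for every $n>2$. This is one order beyond the result of Bausch, Janssen and Yamazaki. The calculation rests on an exact variational formula for the relaxation time and needs no ansatz for the scaling functions. The result extends to all compact irreducible symmetric spaces. Together with the expansion around four dimensions, it also gives an estimate of the $1/n^2$ term of $z$ in $d=3$.

## I. Introduction

The relaxation time of a non-conserved order parameter diverges at a critical point as $\tau\sim\xi^z$ [1]. Near four dimensions, $z$ has been computed at two [2], three [3], four [4] and five loops [5]. For the 3-d Ising model the five-loop series gives $z=2.0236(8)$, and simulations give $2.0245(15)$ [6]. The bound $z\ge2$ has been proved for the Ising model [7].

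Less is known about the dependence on the number $n$ of components. The large-$n$ expansion has remained at order $1/n$ [2]. Campellone and Bouchaud [8] resummed it by extending Bray's self-consistent screening approximation (SCSA) [9] to dynamics, and obtained $z$ in $d=3$ for $n=1,\dots,10$. A related scheme was studied in [10]. These methods omit vertex corrections and approximate the scaling functions, so they do not control the $1/n^2$ term.

Exact information beyond order $1/n$ can be obtained near two dimensions, where the $O(n)$ theory is described by the non-linear sigma model [11]. Its static exponents are now known to five loops [12]. Its dynamics was studied at one loop in [13], and at two loops by Bausch, Janssen and Yamazaki [14]. To our knowledge no further order has been computed.

In this paper we obtain the next order. With $L=\ln\frac43$ and $\ell={\rm Li}_2(\frac14)$, the result is

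$$
\boxed{\,z=2+\frac{1-L}{n-2}\,\epsilon^2+\left[\frac{a}{n-2}+\frac{b-2(1-L)}{(n-2)^2}\right]\epsilon^3+O(\epsilon^4)\,}
\tag{1.1}
$$

where

$$
a=\ell+\frac34L^2-\frac12-\frac{\pi^2}{12}=-0.992744,\qquad
b=1+\frac{\pi^2}{6}-\ell-3L^2=2.128999 .
\tag{1.2}
$$

The $\epsilon^2$ term is that of [14]. The constant $a$ can also be extracted from the $1/n$ result of [2], which provides a check. The constant $b$ is new. Equation (1.1) is derived in renormalized perturbation theory and is exact to the stated order. Our numbers in $d=3$ are only interpolations, and we do not improve the estimates for $n=1,2$.

In section II we express $z$ through the ratio of a friction coefficient to the spin stiffness. These two quantities are expanded in sections III and IV. Section V extracts their poles and gives $z$, and section VI contains three checks. Other target spaces are treated in section VII, and $d=3$ in section VIII.

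## II. The Variational Formula

Let $S=(\sigma,\pi)$ be a unit vector, where $\pi$ has $N=n-1$ components, and set $m=n-2$. The Hamiltonian is

$$
H=\int d^dx\left[\tfrac12(\nabla S)^2-h\sigma\right],\qquad h>0 .
\tag{2.1}
$$

We first put the model on a periodic lattice of $V$ sites. The configuration space is then a product of spheres, whose gradient we denote by $\mathcal D$. The Langevin dynamics at temperature $T$ has generator $T\mathcal D^2-\mathcal DH\cdot\mathcal D$. We study the transverse magnetization $M=\sum_x\pi_1(x)$ and its relaxation time

$$
\tau=\frac1{\langle M^2\rangle}\int_0^\infty dt\,\langle M(t)M(0)\rangle .
$$

Since the dynamics is reversible, the usual Dirichlet principle (see e.g. [15]) gives

$$
\int_0^\infty dt\,\langle M(t)M(0)\rangle=\max_F\left[2\langle MF\rangle-T\langle|\mathcal DF|^2\rangle\right].
\tag{2.2}
$$

Let $K$ be the vector field that rotates all spins in the plane $(\sigma,\pi_1)$. As a one-form it reads $K=\sum_x(\sigma\,d\pi_1-\pi_1\,d\sigma)$. It preserves the volume and satisfies $K\cdot\mathcal DH=hM$. An integration by parts therefore gives

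$$
h\langle MF\rangle=T\langle K\cdot\mathcal DF\rangle .
\tag{2.3}
$$

In particular $\langle M^2\rangle=TV\langle\sigma\rangle/h$. Inserting (2.3) in (2.2), with $F=\chi/h$, and completing the square, we find

$$
\tau=\frac{\zeta}{h\langle\sigma\rangle},\qquad
\zeta=\langle\sigma^2+\pi_1^2\rangle-X,\qquad
X=\frac1V\min_\chi\langle|K-\mathcal D\chi|^2\rangle .
\tag{2.4}
$$

We call $\zeta$ the friction. These identities hold for all $n\ge2$, $d$ and $T$. Note in passing that $X\ge0$ implies $\tau\le1/(h\langle\sigma\rangle)$. At a critical point obeying hyperscaling, $h\langle\sigma\rangle\sim\xi^{-d}$, and hence $z\le d$.

The static counterpart of $\zeta$ is the stiffness $\rho$, the second derivative of the free energy density with respect to a uniform twist in the same plane [16]. In the continuum,

$$
\rho=\langle\sigma^2+\pi_1^2\rangle-Y,\qquad
Y=\frac1{dT}\int d^dx\,\langle J_\nu(x)J_\nu(0)\rangle,
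\tag{2.5}
$$

with $J_\nu=\sigma\partial_\nu\pi_1-\pi_1\partial_\nu\sigma$.

From now on we use dimensional regularization. The only general result we need is that the model is renormalized, to all orders, by rescaling the temperature, the field and the time, the first two constants being the static ones [11,14,17]. The quantities $\rho/T$ and $h\langle\sigma\rangle/T$ are derivatives of the free energy divided by $T$, and are therefore finite. We use them to define a mass $\mu$ and a running coupling $u$:

$$
\mu^2=\frac{h\langle\sigma\rangle}{\rho},\qquad
u=\frac{N_dT\mu^\epsilon}{\rho},\qquad
N_d=\frac{2\Gamma(1-\epsilon/2)}{(4\pi)^{d/2}} .
\tag{2.6}
$$

Then $\tau=\mu^{-2}\zeta/\rho$. In the critical region $u$ sits at its fixed point $u^*$ and $\mu\propto1/\xi$, so that

$$
z=2-\mu\frac{d}{d\mu}\ln\frac\zeta\rho\,\bigg|_{u=u^*},\qquad
\frac\zeta\rho=1+\frac{Y-X}{\rho}.
\tag{2.7}
$$

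The derivative is taken at fixed $T$. By renormalizability, it is a power series in $u$ whose coefficients have no poles in $\epsilon$. Both $X$ and $Y$ start at order $T^2$, so each is needed only to first order in the interaction.

## III. Static Limit

We write $\int_p=\int d^dp/(2\pi)^d$, $\lambda_p=p^2+\mu^2$, and

$$
I=\int_p\frac1{\lambda_p}=-\frac{N_d\,\mu^\epsilon}{\epsilon}.
$$

Integrals of polynomials vanish, and so does the Jacobian of the coordinates $\pi$. The quartic part of $H$ is $\frac18\int\pi^2(h-\nabla^2)\pi^2$. It gives the one-loop self-energy $TI(p^2+Nh/2)$.

At the same order $\langle\sigma\rangle=1-NTI/2$ and $\rho=1-mTI$. It follows that $\mu^2=h[1+(m-1)TI/2]$, and that the corrected propagator is

$$
T(1-TI)/\lambda_p .
\tag{3.1}
$$

The diagrams below have three lines with momenta $k$, $p=-k/2+r$ and $q=-k/2-r$. We set

$$
\lambda_\pm=\lambda_p\pm\lambda_q,\qquad \overline{g}=\int_r\frac{g}{\lambda_p\lambda_q},
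$$

so that $\lambda_-=-2k\cdot r$. Two tensors carry the component indices:

$$
w^+_{jbc}=\delta_{b1}\delta_{cj}+\delta_{c1}\delta_{bj}-2\delta_{j1}\delta_{bc},\qquad
w^-_{jbc}=\delta_{b1}\delta_{cj}-\delta_{c1}\delta_{bj}.
$$

They are orthogonal, with $|w^+|^2=6m$, $|w^-|^2=2m$ and $w^+_{jbb}=-2m\delta_{j1}$.

Consider a composite field

$$
O_j=\int_r(\phi_+w^+_{jbc}+\phi_-w^-_{jbc})\,\pi_b(p)\pi_c(q),
$$

with $\phi_+$ even and $\phi_-$ odd in $r$. Its two lines can scatter from $(p,q)$ to $(p',q')$ through the vertex

$$
\delta_{bc}\delta_{b'c'}\lambda_k+\delta_{bb'}\delta_{cc'}\lambda_{p-p'}+\delta_{bc'}\delta_{cb'}\lambda_{p-q'} .
$$

The last two terms contribute equally, and $\lambda_{p-p'}=\frac12(\lambda_++\lambda_+')-\mu^2-\frac12k^2-2r\cdot r'$. The integrals over $r$ and $r'$ thus factorize. The scattering contributes $-T^3\mathcal R$ to $\sum_j\langle|O_j|^2\rangle$ per unit volume, where

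$$
\mathcal R=4m^2\lambda_k\,\overline{\phi_+}^{\,2}
+12m\,\overline{\phi_+}\left[\overline{\lambda_+\phi_+}-\left(\mu^2+\tfrac12k^2\right)\overline{\phi_+}\right]
-8m\left|\overline{r\phi_-}\right|^2 .
\tag{3.2}
$$

We now compute $Y$. Up to a total derivative,

$$
J_\nu=2(\sigma-1)\partial_\nu\pi_1=-\left(\pi^2+\tfrac14\pi^4+\dots\right)\partial_\nu\pi_1 .
$$

Removing one line $(j,k)$ from the cubic term leaves a field $O_j$ with $\phi_+=k_\nu/2$ and $\phi_-=-r_\nu$, up to a phase. Its squared amplitude is $m(k^2+p^2+q^2)$. The lowest order is therefore

$$
Y_2=\frac{2mT^2}{3d}\int_k\int_r\frac{k^2+p^2+q^2}{\lambda_k\lambda_p\lambda_q}=\frac{2mT^2}{d}\,(I^2-\mu^2Q).
\tag{3.3}
$$

Here $Q=\int_kB/\lambda_k$, with $B(k)=\overline 1$. The integral $Q$ converges in $d=2$.

There are three corrections at the next order. A self-contraction turns $\pi^4$ into $2(N+2)TI\pi^2$, which multiplies $Y_2$ by $1+(N+2)TI$. The three propagators (3.1) give a factor $1-3TI$. Finally, two of the lines can scatter.

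For this last term we need $\overline{\lambda_+}=2I$ and the tensor $\overline{r_\nu r_{\nu'}}$. Its trace is $I-(\mu^2+k^2/4)B$. Its longitudinal eigenvalue is $I/2$, because $\overline{\lambda_-^2}=2k^2I$. Equation (3.2) then gives

$$
\begin{aligned}
Y=(1+mTI)Y_2-\frac{T^3}{d}\int_k\frac1{\lambda_k}\Big\{&m^2k^2\lambda_kB^2+6mk^2IB-\tfrac32mk^2(k^2+2\mu^2)B^2\\
&-2mI^2-\frac{2m}{d-1}\left[I-\tfrac12(k^2+4\mu^2)B\right]^2\Big\}.
\end{aligned}
$$

The terms with an explicit factor $I$ are integrated using $\int_kB=I^2$. This leaves

$$
Y=(1+mTI)Y_2-T^3\left[\frac{4mI^3}{d}-\frac{6m\,\epsilon I\mu^2Q}{d(d-1)}+\int_kf_Y\right]+O(T^4),
\tag{3.4}
$$

$$
f_Y=\frac{B^2}{d\lambda_k}\left[m^2k^2\lambda_k-\tfrac32mk^2(k^2+2\mu^2)-\frac{m(k^2+4\mu^2)^2}{2(d-1)}\right].
\tag{3.5}
$$

The term containing $Q$ in (3.4) is finite, by which we always mean regular at $\epsilon=0$.

Equations (3.1) and (3.3) also give $\rho=1-mTI(1-TI)-Y_2+O(T^3)$. With $u_0=N_dT\mu^\epsilon$, this reads

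$$
\frac1u=\frac1{u_0}+\frac m\epsilon+mu_0\left(\frac1{2\epsilon}+\text{finite}\right)+O(u_0^2).
$$

Differentiating, we recover the known flow [11] and its fixed point:

$$
\mu\frac{du}{d\mu}=\epsilon u-mu^2-mu^3+O(\epsilon u^3,u^4),\qquad
u^*=\frac\epsilon m-\frac{\epsilon^2}{m^2}+O(\epsilon^3).
\tag{3.6}
$$

## IV. Critical Dynamics

We turn to $X$. Write $K-d\chi=\sum_x\alpha_j\,d\pi_j$. The inverse metric of the sphere is $\delta_{ij}-\pi_i\pi_j$, so

$$
X=\min\,\langle\alpha_j\alpha_j-(\pi_j\alpha_j)^2\rangle .
\tag{4.1}
$$

Since $K$ matters only modulo exact forms, we may replace it by

$$
2\sum_x(\sigma-1)\,d\pi_1=-\sum_x\left(\pi^2+\tfrac14\pi^4+\dots\right)d\pi_1 .
\tag{4.2}
$$

At lowest order the measure is Gaussian and $\alpha_j$ is quadratic in $\pi$, with an amplitude $\mathsf a_{jbc}(k,p,q)$. A linear term in $\chi$ removes the mean of $\alpha_j$. Wick polynomials of higher degree are orthogonal to $\alpha_j$ and can only increase the norm.

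A cubic term in $\chi$ adds to $\mathsf a=-\delta_{j1}\delta_{bc}$ an arbitrary tensor that is symmetric in the three pairs $(j,k)$, $(b,p)$, $(c,q)$. The norm is

$$
2T^2\int_k\int_r\frac{\lambda_k|\mathsf a|^2}{\lambda_k\lambda_p\lambda_q}.
$$

It is minimal when the symmetric part of $\lambda_k\mathsf a$ vanishes. With $E=\lambda_k+\lambda_p+\lambda_q$, the solution is

$$
\mathsf a=-\delta_{j1}\delta_{bc}+\frac{\lambda_k\delta_{j1}\delta_{bc}+\lambda_p\delta_{b1}\delta_{cj}+\lambda_q\delta_{c1}\delta_{bj}}{E}
=\frac{\lambda_+w^++\lambda_-w^-}{2E}.
\tag{4.3}
$$

Define

$$
A(k)=\int_r\frac1{\lambda_pE},\qquad C(k)=\int_r\frac1E .
$$

We have $|\mathsf a|^2=2m(\lambda_p^2+\lambda_q^2+\lambda_p\lambda_q)/E^2$. Symmetrizing over the three momenta gives

$$
X_2=4mT^2\int_kA=4mT^2\int_k\frac{C}{\lambda_k}.
\tag{4.4}
$$

Because $X$ is a minimum, its first correction is obtained with the same $\chi$. No further dynamical equation has to be solved. There are three contributions.

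*Tadpoles.* The amplitude (4.3) is the orthogonal projection of $-\delta_{j1}\delta_{bc}$, so their scalar product equals $X_2$. The $\pi^4$ term of (4.2) therefore adds $(N+2)TIX_2$. The two propagators add $-2TIX_2$. Contracting the two explicit fields $\pi$ in (4.1) with each other adds $-TIX_2$. The total is $mTIX_2$.

*Scattering.* We apply (3.2) with $\phi_\pm=\lambda_\pm/2E$. Using $\lambda_+=E-\lambda_k$ and $\lambda_-^2=\lambda_+^2-4\lambda_p\lambda_q$, we find

$$
\overline{\phi_+}=A,\qquad
\overline{\lambda_+\phi_+}=I-\lambda_kA,\qquad
\overline{r\phi_-}=\frac{k}{2k^2}(\lambda_kA+D),
$$

where $D=2C-I$. The contribution is

$$
-T^3\int_k\left[4m^2\lambda_kA^2+12mA(I-\lambda_kA)-6m(k^2+2\mu^2)A^2-\frac{2m}{k^2}(\lambda_kA+D)^2\right].
\tag{4.5}
$$

*Metric.* In the second term of (4.1), each explicit $\pi$ can be contracted with a different $\alpha$. Contracting $\pi_i$ with $\alpha_j$ leaves $2T\int_q\mathsf b_{jic}(q)\pi_c(q)$, where

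$$
\mathsf b_{jic}=\int_p\frac{\mathsf a_{jic}}{\lambda_p}
=(\delta_{i1}\delta_{cj}-\delta_{j1}\delta_{ic})\,C(q)+(\delta_{c1}\delta_{ij}-\delta_{j1}\delta_{ic})\,\lambda_qA(q).
$$

One has $\mathsf b_{iic}\mathsf b_{jjc}=m^2\lambda_q^2A^2$ and $\mathsf b_{jic}\mathsf b_{ijc}=m\lambda_q^2A^2-2m\lambda_qAC-2mC^2$. After renaming $q$ as $k$, the two pairings give

$$
-4T^3\int_k\left[(m^2+m)\lambda_kA^2-2mAC-\frac{2mC^2}{\lambda_k}\right].
\tag{4.6}
$$

All other contractions contain the Gaussian mean of $\alpha$ and vanish.

We add (4.5) and (4.6) and substitute $C=(I+D)/2$. By (4.4), $\int_kD/\lambda_k=2\int_kA-I^2$. The terms in $I\int_kA$ then cancel, and we obtain

$$
X=(1+mTI)X_2-T^3\left[2mI^3+\int_kf_X\right]+O(T^4),
\tag{4.7}
$$

$$
f_X=8m(m-1)\lambda_kA^2-6m(k^2+2\mu^2)A^2-4mAD-\frac{2mD^2}{\lambda_k}-\frac{2m(\lambda_kA+D)^2}{k^2}.
\tag{4.8}
$$

## V. The Exponent z

The one-loop functions are elementary. With $e=\epsilon/2$,

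$$
\begin{aligned}
A&=\frac{N_d}{4}\int_0^1dv\left[v\left(1-\tfrac v4\right)k^2+\left(1+\tfrac v2\right)\mu^2\right]^{e-1},\\
B&=\frac{N_d}{2}\int_0^1dv\left[v(1-v)k^2+\mu^2\right]^{e-1},\\
D&=I\left[\left(\frac{3k^2}{4\mu^2}+\frac32\right)^{e}-1\right].
\end{aligned}
\tag{5.1}
$$

All three are finite at fixed $k$. The last term of (4.8) is harmless at small $k$, since $\lambda_kA+D=-\overline{\lambda_-^2/2E}=O(k^2)$. The poles of $\int_kA$, $\int_kf_X$ and $\int_kf_Y$ thus come only from $k\to\infty$.

In that limit, each $v$ integral is the sum of its value at $\mu=0$ and of the end-point contributions from $v\sim\mu^2/k^2$ (and $1-v\sim\mu^2/k^2$ for $B$). With $x=(k/\mu)^\epsilon$,

$$
k^2A\simeq\tfrac12I(1-\gamma_Ax),\qquad
k^2B\simeq2I(1-\gamma_Bx),\qquad
D\simeq-I(1-\gamma_Dx).
\tag{5.2}
$$

The corrections are of relative order $\mu^2/k^2$, up to logarithms, and are regular at $\epsilon=0$. They produce no poles. The constants are

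$$
\begin{aligned}
\gamma_A&=e\int_0^1dv\,[v(1-v/4)]^{e-1}=1+Le-\left(2\ell+\tfrac12L^2\right)e^2+O(e^3),\\
\gamma_B&=\frac{\Gamma(1+e)^2}{\Gamma(1+2e)}=1-\frac{\pi^2}{6}e^2+O(e^3),\\
\gamma_D&=(3/4)^e=1-Le+\tfrac12L^2e^2+O(e^3).
\end{aligned}
\tag{5.3}
$$

To expand $\gamma_A$, subtract $v^{e-1}$ from the integrand and use

$$
\int_0^1\frac{dv}{4-v}=L,\qquad
\int_0^1\frac{\ln v\,dv}{4-v}=-\ell,\qquad
\int_0^1\frac{\ln(1-v/4)\,dv}{v(1-v/4)}=-\ell-\frac{L^2}2 .
$$

The remaining integrals are pure powers:

$$
\int_{k>\mu}\frac{x^j}{k^2}=\frac{\kappa I}{j+1},\qquad \kappa=\frac{\sin\pi e}{\pi e}=1+O(e^2).
\tag{5.4}
$$

**Two loops.** From (5.2) and (5.4), $\int_kA=\frac14I^2(1-Le)+$ finite. Hence

$$
Y_2-X_2=T^2\left[-m(1-L)\,e\,I^2+\text{finite}\right].
\tag{5.5}
$$

**Three loops.** Equation (5.4) gives

$$
\int_{k>\mu}\frac{(1-\gamma_ix)(1-\gamma_jx)}{k^2}=\frac{\kappa I}{3}\Phi_{ij},\qquad
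\Phi_{ij}=3-\tfrac32(\gamma_i+\gamma_j)+\gamma_i\gamma_j .
$$

Up to $O(e^3)$,

$$
\begin{aligned}
\Phi_{AA}&=1-Le+\left(2\ell+\tfrac32L^2\right)e^2, &\qquad \Phi_{AD}&=1+(\ell-L^2)e^2,\\
\Phi_{DD}&=1+Le+\tfrac12L^2e^2, & \Phi_{BB}&=1+\tfrac{\pi^2}{6}e^2 .
\end{aligned}
$$

At large $k$, Eq. (4.8) becomes $k^2f_X\simeq8m(m-2)(k^2A)^2-8m\,k^2A\,D-4mD^2$. Dropping finite terms, we get

$$
\begin{aligned}
\int_kf_X&=\frac{\kappa I^3}{3}\left[2m^2\Phi_{AA}-4m(\Phi_{AA}-\Phi_{AD}+\Phi_{DD})\right]\\
&=\frac{\kappa I^3}{3}\left\{2m^2\left[1-Le+\left(2\ell+\tfrac32L^2\right)e^2\right]-4m\left[1+(\ell+3L^2)e^2\right]\right\}.
\end{aligned}
\tag{5.6}
$$

In the same way, (3.5) gives

$$
\begin{aligned}
\int_kf_Y&=\frac{\kappa I^3}{3}\,\frac4d\left[m^2-\frac{3m}2-\frac{m}{2(d-1)}\right]\Phi_{BB}\\
&=\frac{\kappa I^3}{3}\left\{2m^2\left[1-e+\left(1+\tfrac{\pi^2}6\right)e^2\right]-4m\left[1-\tfrac32e+\left(\tfrac52+\tfrac{\pi^2}6\right)e^2\right]\right\}.
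\end{aligned}
\tag{5.7}
$$

The explicit $I^3$ terms of (3.4) and (4.7) contribute $2mI^3(1-2/d)=2mI^3(e-e^2)+$ finite to $Y-X$. The triple poles cancel between (5.6) and (5.7), so $\kappa$ can be set to 1. Altogether,

$$
Y-X=(1+mTI)(Y_2-X_2)+\frac{T^3I^3}{3}\left[m^2(1-L)\epsilon+(am^2+bm)\epsilon^2+O(\epsilon^3)\right]+O(T^4),
\tag{5.8}
$$

with $a$ and $b$ given by (1.2).

To the order needed, $T^2(1+mTI)/\rho=(T/\rho)^2$, while $TI/\rho=-u/\epsilon$ exactly. Thus

$$
\frac\zeta\rho=1-u^2\left[\frac{m(1-L)}{2\epsilon}+r_2\right]-u^3\left[\frac{m^2(1-L)}{3\epsilon^2}+\frac{am^2+bm}{3\epsilon}+r_3\right]+O(u^4),
\tag{5.9}
$$

where $r_2$ and $r_3$ are finite. We differentiate using (3.6). The two terms in $m^2(1-L)u^3/\epsilon$ cancel, leaving

$$
-\mu\frac d{d\mu}\ln\frac\zeta\rho=m(1-L)u^2+(am^2+bm)u^3+2r_2u\,(\epsilon u-mu^2)+O(\epsilon u^3,u^4).
\tag{5.10}
$$

The term in $r_2$ is $O(\epsilon^4)$ at the fixed point. Substituting $u^*$ from (3.6) gives Eq. (1.1). Numerically,

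$$
z=2+\frac{0.712318}{n-2}\,\epsilon^2+\frac{0.704363-0.992744\,(n-2)}{(n-2)^2}\,\epsilon^3+O(\epsilon^4).
$$

It is customary to write $z=2+c\eta$. Since $\eta=\epsilon/m-(m+1)\epsilon^2/m^2+O(\epsilon^3)$ [11],

$$
c=(1-L)\epsilon+\left[a+1-L+\frac{b-1+L}{n-2}\right]\epsilon^2+O(\epsilon^3).
\tag{5.11}
$$

The ratio $c$ is independent of $n$ at leading order. Its first $n$-dependent term is $1.41668\,\epsilon^2/(n-2)$.

## VI. Checks

*Poles.* Renormalizability requires that (5.9) contain no triple pole, and that its double pole be fixed by the two-loop term. Both conditions hold, separately for the coefficients of $m^2$ and $m$. We did not impose them.

*Large $n$.* Halperin, Hohenberg and Ma [2] found, for $n\to\infty$ and $2<d<4$,

$$
c_\infty=\frac4{4-d}\left[\frac{d\,\Gamma(e)^2/\Gamma(2e)}{8\int_0^{1/2}dy\,[y(2-y)]^{e-1}}-1\right]
=\frac2{1-e}\left[(1+e)\frac{\gamma_B}{\gamma_A}-1\right].
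\tag{6.1}
$$

Expanding with (5.3) gives $c_\infty=(1-L)\epsilon+(a+1-L)\epsilon^2+\dots$, in agreement with (5.11).

*Zero dimensions.* A single spin provides a test of the index algebra of section IV at finite $n$. Equation (4.7) still applies, because the only integral of a polynomial dropped in deriving it occurs in the self-energy, where it cancels against the Jacobian.

We now have $I=1/\mu^2$, $A=1/(3\mu^4)$ and $D=-1/(3\mu^2)$, and the last term of (4.8) is absent. With $\mu^2=h+(m-1)T/2$, this gives

$$
X=\frac{4m}3\left(\frac Th\right)^2+\left(\frac{4m}3-\frac{8m^2}9\right)\left(\frac Th\right)^3+\dots
\tag{6.2}
$$

For a direct calculation, put $S=(\cos\theta,\ \omega\sin\theta)$ with $|\omega|=1$, and $\chi=[\theta-g(\theta)]\,\omega_1$. Then

$$
X=\frac1N\min_g\left\langle g'^2+m\,\frac{(g-\theta+\sin\theta\cos\theta)^2}{\sin^2\theta}\right\rangle,
$$

with weight $\sin^m\!\theta\;\exp(h\cos\theta/T)$. The lowest-order minimizer is $g=2mT\theta/(3h)$. Inserting it and expanding at small $\theta$ reproduces both terms of (6.2).

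## VII. Other Target Spaces

The first two terms of (5.10) are the anomalous dimension of time in minimal subtraction. Indeed, $u$ differs from the minimally subtracted coupling only at order $u^3$, and the $r_2$ term comes from a finite renormalization. This lets us extend the result by covariance.

Replace the sphere by a compact irreducible symmetric space of dimension $N$, with Ricci tensor $\Lambda g_{ab}$, $\Lambda>0$. In minimal subtraction, the $j$-loop counterterm is a sum of connected contractions of $j$ Riemann tensors, with coefficients independent of the manifold [17,18]. It is proportional to $g_{ab}$, and so is determined by its trace.

At one loop the only invariant is $\Lambda$. At two loops there are $\Lambda^2$ and $|R|^2/N$, where $|R|^2=R_{abcd}R_{abcd}$. At three loops there are $\Lambda^3$, $\Lambda|R|^2/N$, $R_1/N$ and $R_2/N$, with

$$
R_1=R_{abcd}R_{cdef}R_{efab},\qquad R_2=R_{acbd}R_{cedf}R_{eafb}.
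$$

On a symmetric space the Lichnerowicz identity reduces to $2\Lambda|R|^2=R_1+4R_2$, which eliminates $R_2$.

On the unit sphere, $\Lambda=m$, $|R|^2/N=2m$ and $R_1/N=4m$. The three remaining cubic invariants are then $m^3$, $2m^2$ and $4m$. These are linearly independent, as are the two quadratic ones, so (5.10) and (3.6) fix all the coefficients. We obtain

$$
z=2+(1-L)q_2\,\epsilon^2+\left[aq_2+bq_3-2(1-L)q_2^2\right]\epsilon^3+O(\epsilon^4),
\tag{7.1}
$$

where $q_2=|R|^2/(2N\Lambda^2)$ and $q_3=R_1/(4N\Lambda^3)$. For $CP^{p-1}$ one has $q_2=2/p$ and $q_3=(p+2)/p^2$. For any compact simple group, $q_2=1/2$ and $q_3=1/4$.

## VIII. Numerical Results

This section contains estimates rather than derivations. The four-loop result of [4] can be written

$$
c-c_\infty=0.72609\,\frac{21.5412+4.7847\,n}{(n+8)^2}\,(4-d)^2+O\!\left((4-d)^3\right).
$$

By (5.11), $c-c_\infty$ has a double zero at $d=2$ as well. We therefore set

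$$
c=c_\infty+(d-2)^2(4-d)^2G(d).
$$

Both end values of $G$ are now known:

$$
G(2)=\frac{0.35417}{n-2},\qquad G(4)=0.18152\,\frac{21.5412+4.7847\,n}{(n+8)^2}.
$$

We interpolate either $1/G$ (rule 1) or $G$ (rule 2) linearly in $d$. As a test, the same rules applied to $c_\infty/(d-2)$ give $0.48$ and $0.54$ in $d=3$, where the exact value is $1/2$.

At large $n$, the two rules give $c\simeq\frac12+0.50/n$ and $c\simeq\frac12+0.61/n$ in $d=3$. Using $\eta=\eta_1/n-\frac83\eta_1^2/n^2+\dots$, with $\eta_1=8/(3\pi^2)$ [19], we find

$$
z=2+\frac4{3\pi^2n}+\frac{z_2}{n^2}+\dots,\qquad z_2\approx0.04\ \text{(rule 1)},\quad 0.07\ \text{(rule 2)}.
$$

For finite $n$ we take $\eta$ from simulations [20]. The results are compared below with the second ansatz of [8].

| $n$ | $\eta$ | $z$ (rule 1) | $z$ (rule 2) | $z$ (SCSA [8]) |
|---|---|---|---|---|
| 3 | 0.0378 | 2.022 | 2.027 | 2.049 |
| 4 | 0.0362 | 2.021 | 2.022 | 2.038 |
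| 5 | 0.0340 | 2.019 | 2.020 | 2.031 |
| 10 | 0.023 | 2.012 | 2.012 | 2.016 |

The difference between the two rules is not an error bar. It has also been argued that, at finite $n$, the fixed point in $2+\epsilon$ dimensions is not analytically connected to the Wilson–Fisher one [21]. This objection does not affect (1.1) or the $1/n$ expansion, but it calls for caution with the table at small $n$.

## IX. Conclusions

We have obtained the three-loop dynamical exponent of the $O(n)$ model near two dimensions, and its extension to symmetric spaces. The calculation is short because the relaxation time obeys a variational principle: the two-loop solution (4.3) already determines the three-loop term. The result fixes the $1/n^2$ coefficient of $z$, and all higher ones, through order $\epsilon^3$.

The exact $1/n^2$ coefficient in $d=3$ remains unknown. So does the four-loop term in $2+\epsilon$ dimensions, for which the first correction to $\chi$, including its part of fifth degree in $\pi$, would be needed.
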